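\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cAz}{\mathcal A_z}
\newcommand{\cAn}{\mathcal A_n}
\newcommand{\cDz}{\mathcal D_z}
\newcommand{\cDn}{\mathcal D_n}
\newcommand{\fL}{\mathfrak L}
\newcommand{\Ph}{\hat P}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Bispectral algebras of type $A_r$]
{Maximal bispectral algebras for multivariable Askey-Wilson polynomials
of type $A_r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all positive integers $r$ and $d$ we define polynomials in $rd$
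variables, with $d+2r+1$ parameters, as nested products of $d$ basic
hypergeometric series of type $A_r$. For $r=1$ they are the polynomials of
Gasper and Rahman. We prove that they are self-dual, and that they
diagonalize $rd$ commuting $q$-difference operators in the variables and
$rd$ commuting difference operators in the degrees. This extends Iliev's
bispectrality theorem to every rank. Under an explicit non-resonance
condition, each of the two operator algebras equals its own centralizer, so
that neither can be enlarged. We also obtain orthogonality relations on a
torus, with explicit norms, and finite systems with positive weights.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{se1}

The Askey-Wilson polynomials \cite{AW} in $x=\frac12(z+z^{-1})$ solve two
eigenvalue problems,
\begin{equation*}
L^zp_n(x)=\lambda_np_n(x),\qquad L^np_n(x)=xp_n(x).
\end{equation*}
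Here $L^z$ is a $q$-difference operator in $z$ that does not involve $n$,
and $L^n$ is a difference operator in $n$ that does not involve $z$. In the
language of \cite{DG}, the polynomials are bispectral.

Two extensions to several variables are well known. Koornwinder's
polynomials \cite{K} are attached to the root system $BC_d$. The polynomials
of Gasper and Rahman \cite{GR1} are nested products of $d$ Askey-Wilson
polynomials and depend on $d+3$ parameters. Iliev \cite[Theorem~5.5]{I}
proved that the latter diagonalize an algebra $\cAz$ generated by $d$
commuting operators in the variables, and an algebra $\cAn$ generated by $d$
commuting operators in the degrees. This theorem has since been related to
$U_q(\mathfrak{su}(1,1))$ \cite{GIV,Gr1}, to the $q$-Onsager algebra
\cite{BM} and to the $q$-Bannai-Ito algebra \cite{DD}. It has been extended
to non-polynomial eigenfunctions \cite{GI,Gr2,GL} and, in two variables, to
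polynomials of Griffiths type \cite{CFGR}. In these works the building block
remains a function of one variable, attached to the root system $A_1$.

We show that $A_1$ can be replaced by $A_r$ for any $r$. Each variable $z_j$
becomes a vector of $r+1$ variables with a fixed product. We construct a
basis $\{\Ph_n:n\in\N_0^{rd}\}$ of the polynomials in the elementary
symmetric functions $e_k(z_j)$, together with explicit operators such that
\begin{equation*}
\fL^z_{j,k}\Ph_n(z)=e_k(w_j(n))\Ph_n(z),\qquad
\fL^n_{j,k}\Ph_n(z)=e_k(z_{d+1-j}^{-1})\Ph_n(z)
\end{equation*}
for $1\le j\le d$ and $1\le k\le r$. The vectors $w_j(n)$ are given in
\eqref{w}. For generic parameters we also prove a converse: a difference
operator with rational coefficients which commutes with all $\fL^z_{j,k}$,
or with all $\fL^n_{j,k}$, is a polynomial in these operators. The two
statements form our main result, Theorem~\ref{main}. For $r=1$ the spectral
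equations are those of \cite{I}, and the converse shows that the algebras
found there are as large as possible.

The individual factors of $\Ph_n$ have a long history. They are series of
the kind studied by Milne \cite{Mi} and Kajihara \cite{Ka}. Gustafson
\cite{Gu1} obtained discrete orthogonal polynomials of this type, for $q=1$,
from the Racah coefficients of the unitary groups, and Rosengren \cite{R}
found biorthogonality relations for elliptic series of type $A_r$. The
determinant used in Section~\ref{se3} is a terminating counterpart of
Le~Floch's integral for a braiding kernel in Toda field theory \cite{LF},
for which he proved a shift relation. The nesting follows \cite{GR1}, and
the definition of $\cAn$ by duality follows \cite{I}. To our knowledge, the
bispectrality of the nested products for $r,d\ge2$ and the maximality of the
two algebras are new.

Section~\ref{se2} introduces the polynomials. Section~\ref{se3} establishes
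four contiguous relations for a single factor. Two of them lead to the
algebra $\cAz$ in Section~\ref{se4}. The other two lead to $\cAn$ in
Section~\ref{se5}, where duality and maximality are also proved.
Section~\ref{se6} treats orthogonality. The only special function identity
that we quote is an integral of Gustafson \cite{Gu2}, which gives the total
mass of the weight.

\section{Multivariable Askey-Wilson polynomials of type $A_r$}\label{se2}

\subsection{Notations}
Fix $0<q<1$ and integers $r,d\ge1$, and put $N=r+1$. Unless stated
otherwise,
\[
k,k'\in\{1,\dots,r\},\qquad c,h,i,l\in\{1,\dots,N\}.
\]
We write $(x)_m$ for $(x;q)_m=\prod_{\gamma=0}^{m-1}(1-xq^\gamma)$, and
$T_x$ for the shift $x\mapsto qx$. Two nonzero numbers are \emph{congruent}
if their ratio lies in $q^\Z$. For $v\in(\C^*)^N$ we set
$[v]=v_1\cdots v_N$ and $v^{-1}=(v_1^{-1},\dots,v_N^{-1})$.

The parameters are $a,b\in(\C^*)^N$ and $s_1,\dots,s_d\in\C^*$. The
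variables range over
\[
X=\{z=(z_1,\dots,z_d):\ z_j\in(\C^*)^N,\ [z_j]=s_j\},
\]
and we put $z_{d+1}=b$ and $s_{d+1}=[b]$. A common rescaling of $a,b,z$ is
immaterial, which leaves $d+2r+1$ parameters. The $rd$ functions
$t_{j,k}=z_{j,k}/z_{j+1,k}$ identify $X$ with $(\C^*)^{rd}$. The regular
functions on $X$ that are symmetric in the components of each $z_j$ form the
polynomial ring $\cP$ in the $rd$ variables $e_k(z_j)$.

Write $n\in\Z^{rd}$ as $(n_1,\dots,n_d)$ with $n_j\in\Z^r$, and let
$|n_j|=\sum_kn_{j,k}$ and $\Lambda=\N_0^{rd}$. Define vectors $w_j(n)$ for
$0\le j\le d$, and $\zeta_j(m)$ for $1\le j\le d+1$, by
\begin{align}
w_{j,k}(n)&=a_kq^{-n_{1,k}-\dots-n_{j,k}},&
w_{j,N}(n)&=a_N\frac{s_{j+1}}{s_1}\,q^{|n_1|+\dots+|n_j|},\label{w}\\
\zeta_{j,k}(m)&=b_kq^{m_{j,k}+\dots+m_{d,k}},&
\zeta_{j,N}(m)&=b_N\frac{s_j}{s_{d+1}}\,q^{-|m_j|-\dots-|m_d|}.\label{zeta}
\end{align}
Thus $w_0=a$, and $\zeta(m)$ is the point of $X$ where
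$t_{j,k}=q^{m_{j,k}}$. We call the $\zeta(m)$, $m\in\Z^{rd}$, \emph{lattice
points}. On $X$ we have
\begin{equation}\label{bal}
[w_j][z_j]=[w_{j-1}][z_{j+1}],\qquad 1\le j\le d.
\end{equation}

\begin{Definition}\label{generic}
The parameters are \emph{generic} if the $2r+2d+2$ numbers
\[
a_k,\quad b_k,\quad a_Ns_j/s_1,\quad b_Ns_j/s_{d+1}
\qquad(1\le k\le r,\ 1\le j\le d+1)
\]
are pairwise incongruent.
\end{Definition}
We assume this throughout, except in Remark~\ref{special} and
Section~\ref{finite}.

\subsection{The polynomials}
Let $y,w,z,v\in(\C^*)^N$ with $w_k=q^{-n_k}y_k$, where $n\in\N_0^r$. Put
\begin{multline}\label{Phi}
\Phi(y,w;z,v)=\sum_{0\le\mu_k\le n_k}q^{|\mu|}
\prod_{k<k'}\frac{q^{\mu_k}/y_k-q^{\mu_{k'}}/y_{k'}}{1/y_k-1/y_{k'}}\\
\times\prod_{k,i}\frac{(w_i/y_k)_{\mu_k}(z_i/y_k)_{\mu_k}}
{(qy_i/y_k)_{\mu_k}}\,(q^{\mu_k}v_i/y_k)_{n_k-\mu_k}.
\end{multline}
The polynomials studied in this paper are
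\begin{equation}\label{P}
P_n(z)=\prod_{j=1}^d\Phi\bigl(w_{j-1}(n),w_j(n);z_j,z_{j+1}\bigr),
\qquad n\in\Lambda.
\end{equation}

\begin{Lemma}\label{basis}
The polynomials $P_n$, $n\in\Lambda$, form a basis of $\cP$.
\end{Lemma}

\begin{proof}
Consider one vector $z$ with fixed product, and pairwise incongruent
$y_1,\dots,y_r$. The polynomial $\phi_\mu=\prod_{k,i}(z_i/y_k)_{\mu_k}$ in
$e_1,\dots,e_r$ has degree $|\mu|$, with top homogeneous part
\[
\prod_k\prod_{0\le\gamma<\mu_k}\ell(q^\gamma/y_k),\qquad
\ell(u)=\sum_k(-u)^ke_k.
\]
Evaluate it at the point $e$ for which
$\ell(u)=u\prod_{k<r}(u-q^{\mu'_k}/y_k)$, where $|\mu'|=|\mu|$. The value is
nonzero exactly when $\mu_k\le\mu'_k$ for all $k<r$. The top parts of a
given degree are therefore independent, and a dimension count shows that
the $\phi_\mu$ form a basis of $\C[e_1,\dots,e_r]$.

The expansion \eqref{Phi} of the $j$th factor of \eqref{P} in the
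$\phi_\mu(z_j)$ is triangular, and by genericity the coefficient of
$\phi_{n_j}$ is a nonzero constant. For fixed $n_1,\dots,n_{j-1}$ these
factors thus form a basis of the polynomials in the $e_k(z_j)$ over the ring
generated by the $e_k(z_p)$, $p>j$. Expanding successively for
$j=1,\dots,d$ proves the lemma.
\end{proof}

\begin{Remark}\label{rankone}
For $r=1$ take
\[
a=\Bigl(1,\frac{\alpha_1^2}{q\alpha_0^2}\Bigr),\quad
b=\Bigl(\alpha_{d+1}\alpha_{d+2},\frac{\alpha_{d+1}}{\alpha_{d+2}}\Bigr),
\quad s_j=\alpha_j^2,\quad
z_j=\Bigl(\alpha_j\xi_j,\frac{\alpha_j}{\xi_j}\Bigr).
\]
Put $\xi_{d+1}=\alpha_{d+2}$ and $\gamma=n_1+\dots+n_{j-1}$. The $j$th factor
of \eqref{P} is then a constant multiple of the Askey-Wilson polynomial of
degree $n_j$ in $\frac12(\xi_j+\xi_j^{-1})$ with parameters
$\alpha_jq^\gamma$, $\alpha_jq^\gamma/\alpha_0^2$ and
$\alpha_{j+1}\xi_{j+1}^{\pm1}/\alpha_j$. So $P_n$ is proportional to the
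Gasper-Rahman polynomial as written in \cite[(2.9)]{I}.
\end{Remark}

\section{Contiguous relations}\label{se3}

In this section $y,w,z,v$ are vectors in $(\C^*)^N$ with $[w][z]=[y][v]$. We
use the rational functions
\begin{equation}\label{AB}
A_{il}(z,v)=\prod_{h\ne i}\frac{1-v_l/z_h}{1-z_i/z_h},\qquad
B_{il}(z,v)=\frac{\prod_{h\ne l}(1-v_h/z_i)}{\prod_{h\ne i}(1-z_h/z_i)}.
\end{equation}

\subsection{A determinant of residues}
Let
\[
G(x)=\prod_i\frac{(qy_ix)_\infty(v_ix)_\infty}{(w_ix)_\infty(z_ix)_\infty}.
\]
Fix cosets $O_1,\dots,O_r$ of $q^\Z$ in $\C^*$, each containing only
finitely many poles of $G$. Denote by $\Res_k$ the sum of the residues over
$O_k$, and set
\[
J=\det\bigl(\Res_k(x^{k'-1}G)\bigr)_{k,k'}.
\]

\begin{Lemma}\label{Jlemma}
If $z_1,\dots,z_N,v_l$ are distinct, then
\begin{subequations}\label{J}
\begin{align}
\sum_iA_{il}(z,v)\,T_{z_i}T_{v_l}J&=J,\label{J1}\\
\sum_iB_{il}(z,v)\,\frac{\prod_h(z_i-qy_h)}{z_i}\,
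T_{z_i}^{-1}T_{v_l}^{-1}J&=\frac{\prod_h(v_l-qw_h)}{v_l}\,J.\label{J2}
\end{align}
\end{subequations}
\end{Lemma}

\begin{proof}
We obtain $J$ by applying $\Res_k$ in the variable $x_k$, for each $k$, to
$\prod_{k<k'}(x_{k'}-x_k)\prod_kG(x_k)$. The shift $T_{z_i}T_{v_l}$
multiplies this function by $\prod_k(1-z_ix_k)/(1-v_lx_k)$. Lagrange
interpolation of the polynomial $u\mapsto\prod_k(1-ux_k)$ at
$z_1,\dots,z_N$, evaluated at $u=v_l$, gives \eqref{J1}.

For \eqref{J2}, write $\chi_w(x)=\prod_i(1-w_ix)$ and $F=x^{-1}\chi_wG$. The
functions $F(x)$ and $q^{-1}F(x/q)$ have the same sum of residues over
$O_k$. This says that $\Res_k(\psi G)=0$ for
\[
\psi(x)=\frac1x\Bigl(\chi_w(x)-\frac{\chi_y(x)\chi_v(x/q)}{\chi_z(x/q)}
\Bigr).
\]
The function $\psi$ is regular at $0$. It is $O(x^{r-1})$ at infinity,
because $[w][z]=[y][v]$. Let $\psi_i=(1-v_lx/q)/(1-z_ix/q)$, so that
$T_{z_i}^{-1}T_{v_l}^{-1}G=\psi_iG$. Comparing residues at $x=q/z_i$ gives
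\[
\psi=\psi_0-\sum_i\frac{z_i}{q}\chi_y(q/z_i)B_{il}(z,v)\,\psi_i,
\]
where $\psi_0$ is a polynomial of degree at most $r-1$. Setting $x=q/v_l$
gives $\psi_0(q/v_l)=(v_l/q)\chi_w(q/v_l)$.

For a rational function $f$, let $D(f)$ be the determinant whose $k$th row
consists of $\Res_k(fG)$ followed by $\Res_k(x^\gamma(1-v_lx/q)G)$,
$0\le\gamma\le r-2$. The polynomials $1$ and $x^\gamma(1-ux)$,
$0\le\gamma\le r-2$, have determinant $(-u)^{r-1}$ with respect to
$1,x,\dots,x^{r-1}$. Hence
\[
D(\psi_0)=\psi_0(q/v_l)(-v_l/q)^{r-1}J,\qquad
D(\psi_i)=(-z_i/q)^{r-1}T_{z_i}^{-1}T_{v_l}^{-1}J.
\]
Since $u^r\chi_y(q/u)=u^{-1}\prod_h(u-qy_h)$, the equation $D(\psi)=0$ is
\eqref{J2}.
\end{proof}

\subsection{The terminating case}
Suppose now that $w_k=q^{-n_k}y_k$ with $n\in\Z^r$, that $y_1,\dots,y_N,w_N$
are pairwise incongruent, and that no $z_i$ or $v_i$ is congruent to a
$y_k$. Take $O_k=q^\Z/y_k$, and put
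\begin{gather*}
\Pi(y,z)=\prod_{k,i}(z_i/y_k)_\infty,\\
f_y(u)=\prod_k(1-u/y_k),\qquad g_y(u)=y_1\cdots y_r\,(1-qy_N/u).
\end{gather*}
The poles of $G$ in $O_k$ are simple and lie at $q^\mu/y_k$,
$0\le\mu\le n_k$. In particular $J=0$ if some $n_k<0$. From the quotient
$G(qx)/G(x)$, the residue at $q^\mu/y_k$ equals the residue at $1/y_k$ times
\[
q^\mu\prod_i\frac{(w_i/y_k)_\mu(z_i/y_k)_\mu}{(qy_i/y_k)_\mu(v_i/y_k)_\mu}.
\]
The residue at $1/y_k$ is $\prod_i(v_i/y_k)_\infty/(z_i/y_k)_\infty$ times a
nonzero factor depending only on $y,w$. Therefore, for $n\in\N_0^r$,
\begin{equation}\label{JPhi}
J=C(y,w)\,\frac{\Pi(w,v)}{\Pi(y,z)}\,\Phi(y,w;z,v),\qquad C(y,w)\ne0.
\end{equation}
For such $n$ we also need a second normalization, $K(y,w;z,v)=J/\Gamma$,
where
\[
\Gamma=\frac{\prod_{c,h}(qy_c/w_h)_\infty}{\vartheta(y)}\ne0,\qquad
\vartheta(y)=\prod_{h<c}y_h\,(y_c/y_h)_\infty(qy_h/y_c)_\infty.
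\]
Note that $T_{y_l}\vartheta=(-1)^r[y]y_l^{-N}\vartheta$.

\begin{Proposition}\label{contig}
For $n\in\N_0^r$ we have
\begin{subequations}\label{c}
\begin{align}
\sum_iA_{il}(z,v)f_y(z_i)\,T_{z_i}T_{v_l}\Phi&=f_w(v_l)\Phi,\\
\sum_iB_{il}(z,v)g_y(z_i)\,T_{z_i}^{-1}T_{v_l}^{-1}\Phi&=g_w(v_l)\Phi,
\end{align}
\end{subequations}
as identities of rational functions of $(z,v)$ on $[w][z]=[y][v]$. Moreover,
\begin{subequations}\label{K}
\begin{align}
\sum_iB_{il}(w^{-1},y^{-1})\,w_i^{-r}\,T_{w_i}T_{y_l}K&=y_l^{-r}K,\\
\sum_iA_{il}(w^{-1},y^{-1})\frac{\prod_h(w_i-v_h)}{[w]}\,
T_{w_i}^{-1}T_{y_l}^{-1}K&=\frac{\prod_h(y_l-z_h)}{[y]}\,K.
\end{align}
\end{subequations}
In \eqref{K}, a term that moves $n$ out of $\N_0^r$ has coefficient zero and
is omitted.
\end{Proposition}

\begin{proof}
The shift $T_{z_i}T_{v_l}$ multiplies $\Pi(w,v)/\Pi(y,z)$ by
$f_y(z_i)/f_w(v_l)$, and its inverse multiplies it by
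$f_w(v_l/q)/f_y(z_i/q)$. Since
\[
u^{-1}\prod_h(u-qy_h)=(-q)^rf_y(u/q)g_y(u),
\]
equations \eqref{c} follow from \eqref{J} and \eqref{JPhi}.

The substitution $(y,w,z,v)\mapsto(v/q,z,w,qy)$ preserves $G$ and the
condition on the products. So Lemma~\ref{Jlemma} also gives
\begin{align*}
\sum_iA_{il}(w,qy)\,T_{w_i}T_{y_l}J&=J,\\
\sum_iB_{il}(w,qy)\frac{\prod_h(w_i-v_h)}{w_i}\,T_{w_i}^{-1}T_{y_l}^{-1}J
&=q^r\frac{\prod_h(y_l-z_h)}{y_l}\,J.
\end{align*}
From
\[
\frac{T_{w_i}T_{y_l}\Gamma}{\Gamma}=(-1)^r\frac{y_l^N}{[y]}\,
\frac{\prod_{h\ne l}(1-y_h/w_i)}{\prod_{h\ne i}(1-qy_l/w_h)}
\]
we obtain
\begin{align*}
A_{il}(w,qy)\,\frac{T_{w_i}T_{y_l}\Gamma}{\Gamma}
&=\frac{y_l^r}{w_i^r}\,B_{il}(w^{-1},y^{-1}),\\
B_{il}(w,qy)\,\frac{T_{w_i}^{-1}T_{y_l}^{-1}\Gamma}{\Gamma}
&=q^r\frac{[y]w_i}{[w]y_l}\,A_{il}(w^{-1},y^{-1}).
\end{align*}
Substituting $J=\Gamma K$ gives \eqref{K}. If a shift changes $n_k=0$ to
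$n_k=-1$, the shifted $J$ is zero, and the corresponding coefficient in
\eqref{K} contains the factor $1-w_k/y_k=0$.
\end{proof}

\section{The commutative algebra $\cAz$}\label{se4}

\subsection{Construction of the operators}
For $\nu\in\Z^{rd}$ let $E^\nu$ be the shift
$t_{j,k}\mapsto q^{\nu_{j,k}}t_{j,k}$ on $X$. Denote by $\cDz$ the algebra of
finite sums $\sum_\nu C_\nu E^\nu$ with coefficients in the field $\C(X)$ of
rational functions. We abbreviate $T_{z_{p,i}}$ to $T_{p,i}$. The shifts
$T_{p,i}T_{p,h}^{-1}$, $1\le p\le d$, generate the group of all $E^\nu$.

\begin{Lemma}\label{faithful}
An element of $\cDz$ that annihilates $\cP$ is zero.
\end{Lemma}

\begin{proof}
Take $z\in X$ at which the coefficients are regular and each $z_j$ has
incongruent components. Distinct shifts of $z$ lie in distinct orbits of
$S_N^d$, so elements of $\cP$ take arbitrary values at finitely many of
them. Hence all coefficients vanish at $z$. Such points are dense.
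\end{proof}

For the moment, regard all $z_{p,i}$ with $p\le d+1$ as independent
variables. For $1\le j\le d$ and
$I=(i_1,\dots,i_{j+1})\in\{1,\dots,N\}^{j+1}$ put
$T_I=T_{1,i_1}\cdots T_{j+1,i_{j+1}}$ and
\[
A_I=f_a(z_{1,i_1})\prod_{p=1}^jA_{i_pi_{p+1}}(z_p,z_{p+1}),\qquad
B_I=g_a(z_{1,i_1})\prod_{p=1}^jB_{i_pi_{p+1}}(z_p,z_{p+1}).
\]
Define
\[
R_{j,l}=\sum_{I:\,i_{j+1}=l}A_IT_I,\qquad
S_{j,l}=\sum_{I:\,i_{j+1}=l}B_IT_I^{-1}.
\]
The product $R_{j,l}S_{j,l}$ shifts only $z_1,\dots,z_j$ and preserves every
$[z_p]$, so it restricts to an element of $\cDz$. For $u\in\C$ set
\begin{equation}\label{Lu}
\fL_j(u)=\prod_l(u-z_{j+1,l})+(-1)^r\sum_lz_{j+1,l}
\prod_{h\ne l}\frac{u-z_{j+1,h}}{z_{j+1,l}-z_{j+1,h}}\,R_{j,l}S_{j,l}.
\end{equation}
Let $\fL^z_{j,k}$ be the coefficient of $(-1)^ku^{N-k}$ in $\fL_j(u)$, and
let $\cAz$ be the algebra generated by these $rd$ operators.

\begin{Proposition}\label{Az}
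For $n\in\Lambda$ we have
\begin{equation}\label{eig}
\fL_j(u)P_n=\prod_i\bigl(u-w_{j,i}(n)\bigr)P_n.
\end{equation}
The operators $\fL^z_{j,k}$ commute and are algebraically independent, and
$\fL_j(u)\in\cAz$.
\end{Proposition}

\begin{proof}
Fix $w_p=w_p(n)$, and let $F$ be the product of the first $j$ factors of
\eqref{P}. We work on the set where \eqref{bal} holds for the indices
$1,\dots,j$. This set is stable under all $T_I$. Summing over
$i_1,i_2,\dots,i_j$ in this order, and using \eqref{c} each time, we get
\[
R_{j,l}F=f_{w_j}(z_{j+1,l})F,\qquad S_{j,l}F=g_{w_j}(z_{j+1,l})F.
\]
Since $(-1)^ru\,g_w(qu)f_w(u)=\prod_i(u-w_i)$, it follows that
\begin{equation}\label{RS}
(-1)^rz_{j+1,l}R_{j,l}S_{j,l}F=\prod_i(z_{j+1,l}-w_{j,i})F.
\end{equation}
The other factors of $P_n$ do not involve $z_1,\dots,z_j$, so Lagrange
interpolation gives \eqref{eig}. By Lemmas~\ref{basis} and~\ref{faithful},
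the operators commute and $\fL_j(0)$ is the constant $(-1)^N[w_j]$. Finally,
the points $(w_1(n),\dots,w_d(n))$ are Zariski dense among the tuples with
the same products $[w_j]$. The eigenvalues $e_k(w_j(n))$ therefore satisfy
no polynomial relation.
\end{proof}

\subsection{Properties of the coefficients}
\begin{Lemma}\label{coef}
Write $\fL_j(u)=\sum_\nu C_\nu E^\nu$.
\begin{itemize}
\item[(a)] Each $C_\nu$ is regular at all lattice points.
\item[(b)] If $\gamma\in\N_0$ and $\gamma+\nu_{p,k}<0$, then $C_\nu$
vanishes on $t_{p,k}=q^\gamma$.
\item[(c)] If $E^\nu=\prod_{p=1}^jT_{p,i_p}T_{p,h_p}^{-1}$ with $i_p\ne h_p$
for all $p$, then
\[
C_\nu=UV\Bigl(1-\frac{z_{j+1,h_j}}{z_{j,h_j}}\Bigr)\,
u\prod_{c\ne i_j,h_j}\Bigl(1-\frac{u}{z_{j,c}}\Bigr).
\]
Here $U\in\C(X)$ is regular and nonzero at all lattice points, $V$ is a
product of factors $1-q^\gamma/t_{p,k}$ with $\gamma\in\Z$ and $p<j$, and
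neither depends on $u$.
\end{itemize}
\end{Lemma}

\begin{proof}
Up to monomials, the denominators are products of factors
$z_{p,i}-q^\gamma z_{p,h}$ with $i\ne h$. This gives (a).

In (b) only $p\le j$ is relevant. A shift $T_I^{\pm1}$ multiplies $t_{p,k}$
by $q^{-1}$, $1$ or $q$. The factor $q^{-1}$ occurs for $T_I$ when
$i_{p+1}=k\ne i_p$, and for $T_I^{-1}$ when $i_p=k\ne i_{p+1}$. In these
cases $A_I$, respectively $B_I$, contains the factor $1-1/t_{p,k}$. So every
step from $t_{p,k}=1$ to $t_{p,k}=q^{-1}$ has coefficient zero.

In (c), the coefficient of $E^\nu$ in $R_{j,l}S_{j,l}$ is $A_I\,T_I(B_H)$,
where $I=(i_1,\dots,i_j,l)$ and $H=(h_1,\dots,h_j,l)$. The factors that
involve $z_{j+1}$ have product
\[
\prod_c\Bigl(1-\frac{z_{j+1,c}}{z_{j,h_j}}\Bigr)
\prod_{c\ne i_j,h_j}\Bigl(1-\frac{z_{j+1,l}}{z_{j,c}}\Bigr),
\]
and the others do not depend on $l$. The sum over $l$ in \eqref{Lu}
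therefore interpolates the polynomial
$u\prod_{c\ne i_j,h_j}(1-u/z_{j,c})$ of degree $N-1$. Apart from a nonzero
constant, the remaining factors compare two components of one $z_p$, a
component of $z_1$ with one of $a$, or a component of $z_p$ with one of
$z_{p+1}$. By genericity, only those comparing $z_{p,k}$ with $z_{p+1,k}$
can vanish at a lattice point.
\end{proof}

By (a) and (b), an operator $\sum_\nu C_\nu E^\nu\in\cAz$ acts on functions
on $\Lambda$ by $F(m)\mapsto\sum_\nu C_\nu(\zeta(m))F(m+\nu)$. No values
outside $\Lambda$ are needed.

\section{Bispectrality}\label{se5}

\subsection{The commutative algebra $\cAn$}
Define dual parameters by
\[
\tilde a=b^{-1},\qquad\tilde b=a^{-1},\qquad
\tilde s_j=\frac{s_1}{[a]\,s_{d+2-j}},
\]
and mark with a tilde every object built from them. This is an involution
which preserves genericity. With $n^*=(n_d,\dots,n_1)$, formulas \eqref{w}
and \eqref{zeta} give
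\begin{equation}\label{dual}
\tilde\zeta_j(n^*)=w_{d+1-j}(n)^{-1},\qquad
\tilde w_j(m^*)=\zeta_{d+1-j}(m)^{-1}.
\end{equation}
Let $\cDn$ be the algebra of difference operators in $n$ whose coefficients
are rational in the $q^{n_{j,k}}$. The substitution
$\tilde z=\tilde\zeta(n^*)$, that is, $\tilde t_{j,k}=q^{n_{d+1-j,k}}$,
defines an isomorphism $\tilde{\mathcal D}_z\to\cDn$. We denote by
$\fL^n_{j,k}$ and $\cAn$ the images of $\tilde\fL^z_{j,k}$ and
$\tilde{\mathcal A}_z$. They act on functions on $\Lambda$.

\begin{Proposition}\label{rec}
There are nonzero constant multiples $Q_n$ of $P_n$, with $Q_0=1$, such that
\[
\fL^n_{j,k}Q_n(z)=e_k(z_{d+1-j}^{-1})Q_n(z)\qquad(n\in\Lambda,\ z\in X).
\]
\end{Proposition}

\begin{proof}
It suffices to treat points $z$ with no component congruent to an $a_k$.
Let $\Theta(w)=\vartheta(w)/\prod_i(b_N/w_i)_\infty$. The shift rule for
$\vartheta$ gives
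\begin{equation}\label{Theta}
\begin{split}
g_{\tilde a}(w_i^{-1})\,T_{w_i}\Theta
&=(-1)^Nq\frac{[w]}{[b]}\,w_i^{-r}\,\Theta,\\
f_{\tilde a}(w_i^{-1})\,T_{w_i}^{-1}\Theta
&=(-q)^{-r}\frac{\prod_h(w_i-b_h)}{[w]}\,\Theta.
\end{split}
\end{equation}
Put $j'=d+1-j$ and
\[
F_j=\Theta(w_d)\prod_{p=j'}^dK(w_{p-1},w_p;z_p,z_{p+1}).
\]
We regard $F_j$ as a function of the tuples $(w_{j'-1},\dots,w_d)$ such that
each $w_{p,i}$ is congruent to $w_{p,i}(0)$ and, for the indices $p\ge j'$,
\eqref{bal} holds and $w_{p-1,k}/w_{p,k}\in q^{\N_0}$. The operators
$\tilde R_{j,l}$ and $\tilde S_{j,l}$ act on such functions through
$\tilde z_p=w_{d+1-p}^{-1}$.

Apply \eqref{Theta}, and then \eqref{K} for $p=d,d-1,\dots,j'$. Write
$y=w_{j'-1}$, and note that $[w_d]/[b]=[y]/s_{j'}$ by \eqref{bal}. The
result is
\[
\tilde S_{j,l}F_j=(-1)^Nq\frac{[y]}{s_{j'}}\,y_l^{-r}F_j,\qquad
\tilde R_{j,l}F_j=(-q)^{-r}\frac{\prod_h(y_l-z_{j',h})}{[y]}\,F_j.
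\]
Every term of $\tilde R_{j,l}$ replaces $y_l$ by $y_l/q$. Consequently
\[
(-1)^ry_l^{-1}\tilde R_{j,l}\tilde S_{j,l}F_j
=\prod_h\bigl(y_l^{-1}-z_{j',h}^{-1}\bigr)F_j.
\]
Since $\tilde z_{j+1}=y^{-1}$, interpolation gives
$\tilde\fL_j(u)F_j=\prod_h(u-z_{j',h}^{-1})F_j$. The operator
$\tilde\fL_j(u)$ does not shift $w_0,\dots,w_{j'-1}$, so $F_d$ satisfies the
same equation for every $j$. At $w_p=w_p(n)$ the factors $\Pi$ in
\eqref{JPhi} telescope, and $F_d$ equals $P_n(z)/\Pi(a,z_1)$ times a nonzero
constant depending on $n$. Dividing by the value at $n=0$ yields $Q_n$.
\end{proof}

\subsection{Duality}
\begin{Theorem}\label{duality}
For $n\in\Lambda$ we have $P_n(\zeta(0))\ne0$, and $Q_n$ equals
\begin{equation}\label{Phat}
\Ph_n(z)=P_n(z)/P_n(\zeta(0)).
\end{equation}
For all $n,m\in\Lambda$,
\begin{equation}\label{dualeq}
\frac{P_n(\zeta(m))}{P_n(\zeta(0))}
=\frac{\tilde P_{m^*}(\tilde\zeta(n^*))}{\tilde P_{m^*}(\tilde\zeta(0))}.
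\end{equation}
\end{Theorem}

\begin{proof}
Fix $m$ and put $F(n)=\tilde P_{m^*}(\tilde\zeta(n^*))$. The functions
$x_{j,k}=e_k(z_{d+1-j}^{-1})$ generate $\cP$, because
$e_k(z_p^{-1})=e_{N-k}(z_p)/s_p$. Proposition~\ref{Az} for the dual
parameters and \eqref{dual} give $\fL^n_{j,k}F=x_{j,k}(\zeta(m))F$.

Define a linear functional on $\cP$ by $\varphi(Q_n)=F(n)$. By
Proposition~\ref{rec}, $\varphi(x_{j,k}f)=x_{j,k}(\zeta(m))\varphi(f)$ for
all $f\in\cP$. So $\varphi$ is a multiple of evaluation at $\zeta(m)$, that
is, $F(n)=F(0)Q_n(\zeta(m))$. For $m=0$ we have $F=1$, hence
$Q_n(\zeta(0))=1$. This proves the first assertion. Applied to the dual
parameters, that assertion gives $F(0)\ne0$ for every $m$, and
\eqref{dualeq} follows.
\end{proof}

\subsection{Maximality}
Associate with $L=\sum_\nu C_\nu E^\nu\in\cDz$ the banded matrix over
$\C(X)$, indexed by $\Z^{rd}$, with entries $L(m,m+\nu)=E^m(C_\nu)$.
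Products of operators correspond to products of matrices.

Let $Y\subset X$ be an irreducible hypersurface through a lattice point. For
$L\in\cAz$ the entries can be restricted to $Y$ by Lemma~\ref{coef}(a). This
gives a matrix $L_Y$ over the function field $\C(Y)$.

\begin{Lemma}\label{growth}
Let $\lambda:\Z^{rd}\to\Z$ be a nonzero linear form, and let $\eta\ne0$ be a
finitely supported row vector over $\C(Y)$. Suppose that one of the
following holds:
\begin{itemize}
\item[(i)] no coordinate $t_{j,k}$ is constant on $Y$;
\item[(ii)] $t_{j,k}$ is constant on $Y$, and $\lambda(m)=m_{j,k}$;
\item[(iii)] $t_{j,k}=1$ on $Y$, $\lambda(m)=-m_{j,k}$, and $\lambda>0$ on
the support of $\eta$.
\end{itemize}
Then there is $L\in\cAz$ such that $\lambda$ takes a larger value on the
support of $\eta L_Y$ than anywhere on the support of $\eta$.
\end{Lemma}

\begin{proof}
Call $\nu$ a root of block $p$ if $E^\nu=T_{p,i}T_{p,h}^{-1}$ with $i\ne h$.
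Let $j$ be the first block with a root on which $\lambda\ne0$. In cases (ii)
and (iii) this is the $j$ of the statement. Choose a translation invariant
total order on $\Z^{rd}$ which first compares the values of $\lambda$. Let
$T_{p,i_p}T_{p,h_p}^{-1}$ correspond to the largest root of block $p$, and
let $\nu$ be the sum of these roots for $p\le j$. Then $\lambda(\nu)>0$. No
shift in $\fL_j(u)$ exceeds $\nu$, since each is a sum of at most one root
from each block $p\le j$.

If $m$ is the largest point in the support of $\eta$, the entry of
$\eta\,\fL_j(u)_Y$ at $m+\nu$ is $\eta(m)\,E^m(C_\nu)|_Y$. We examine the
factors in Lemma~\ref{coef}(c). In all three cases $E^m(UV)$ is nonzero in
$\C(Y)$. The factor $E^m(1-z_{j+1,h_j}/z_{j,h_j})$ can vanish identically on
$Y$ only if $h_j\le r$ and $t_{j,h_j}$ is constant on $Y$. This is excluded
in case (i), and also in case (ii), where $i_j=k$ and so $h_j\ne k$. In case
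(iii) we have $h_j=k$, and the factor equals $1-q^{-m_{j,k}}\ne0$. What is
left is a nonzero polynomial in $u$ over $\C(Y)$. Thus $L=\fL_j(u)$ works
for all but finitely many $u\in\C$.
\end{proof}

\begin{Theorem}\label{main}
Let $r,d\ge1$, and let the parameters be generic. The polynomials $\Ph_n$
defined by \eqref{P} and \eqref{Phat} form a basis of $\cP$ and satisfy
\begin{subequations}\label{bisp}
\begin{align}
\fL^z_{j,k}\Ph_n(z)&=e_k(w_j(n))\,\Ph_n(z),\\
\fL^n_{j,k}\Ph_n(z)&=e_k(z_{d+1-j}^{-1})\,\Ph_n(z)
\end{align}
\end{subequations}
for $1\le j\le d$ and $1\le k\le r$. Each of $\cAz$ and $\cAn$ is a
polynomial algebra on $rd$ generators. The centralizer of $\cAz$ in $\cDz$
is $\cAz$, and the centralizer of $\cAn$ in $\cDn$ is $\cAn$. In particular,
every operator in $\cDz$ that has all $\Ph_n$ as eigenfunctions belongs to
$\cAz$.
\end{Theorem}

\begin{proof}
In view of Lemma~\ref{basis}, Propositions~\ref{Az} and~\ref{rec}, and
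Theorem~\ref{duality}, only the last two sentences need proof. The last one
follows from the one before it and Lemma~\ref{faithful}. The claim for
$\cAn$ is the claim for $\cAz$ with dual parameters. So let
$M=\sum_\nu M_\nu E^\nu\in\cDz$ commute with $\cAz$.

\emph{Step 1: the $M_\nu$ are regular at all lattice points.} If not, some
$M_\nu$ has a pole along an irreducible hypersurface $Y$ through a lattice
point. The entries of the matrix $M$ are translates of finitely many
rational functions, so their pole orders along $Y$ have a maximum
$\gamma>0$. Multiply all entries by the $\gamma$th power of an equation of
$Y$ and restrict to $Y$. This gives a banded matrix $M'\ne0$ that commutes
with every $L_Y$, $L\in\cAz$. The span of its rows is therefore stable under
right multiplication by the $L_Y$.

Row $m$ of $M'$ vanishes unless the translate of $Y$ by $q^m$ is one of the
finitely many polar hypersurfaces of the $M_\nu$. Such $m$ lie in finitely
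many cosets of the stabilizer of $Y$ in $\Z^{rd}$. The stabilizer has rank
less than $rd$, since the orbits of a subgroup of full rank are Zariski
dense in $X$. Choose a linear form $\lambda\ne0$ that vanishes on it, taking
$\lambda(m)=m_{j,k}$ if $t_{j,k}$ is constant on $Y$. Then $\lambda$ is
bounded on the union of the supports of the rows of $M'$.
Lemma~\ref{growth}, applied to a row on whose support the maximum is
attained, gives a contradiction.

\emph{Step 2: $M_\nu(\zeta(m))=0$ if $m\in\Lambda$ and
$m+\nu\notin\Lambda$.} Fix $(j,k)$ and let $Y=\{t_{j,k}=1\}$. By Step~1 the
matrix $M_Y$ is defined. Split the index set into the part $+$, where
$m_{j,k}\ge0$, and the part $-$, where $m_{j,k}<0$. For $L\in\cAz$,
Lemma~\ref{coef}(b) says that the block $L_Y^{+-}$ is zero. Hence
\[
M_Y^{+-}L_Y^{--}=L_Y^{++}M_Y^{+-},
\]
and the span of the rows of $M_Y^{+-}$ is stable under all $L_Y^{--}$. As
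$M$ is banded, the form $-m_{j,k}$ is bounded on the supports of these rows.
Case (iii) of Lemma~\ref{growth} forces $M_Y^{+-}=0$. Evaluation at
$\zeta(0)\in Y$ gives the claim.

\emph{Step 3.} Evaluate the matrices at $\zeta(0)$. By Steps~1 and~2, both
$M$ and $\cAz$ act from the right on finitely supported complex row vectors
on $\Lambda$, and the actions commute. Identify this space with the
polynomial ring $\tilde\cP$ by sending the $m$th unit vector to
$\tilde Q_{m^*}$. By Proposition~\ref{rec} for the dual parameters, the
$\fL^z_{j,k}$ become the multiplications by a set of generators of
$\tilde\cP$. A linear map commuting with them is multiplication by an
element of $\tilde\cP$. So $M$ acts in the same way as some $L\in\cAz$. The
coefficients of $M$ and $L$ then agree on the Zariski dense set
$\zeta(\Lambda)$, and $M=L$.
\end{proof}

\begin{Remark}\label{special}
For fixed $n$, equations \eqref{bisp} are rational in the parameters, so
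they persist at all non-generic values where their terms are regular. In the
setting of Remark~\ref{rankone}, the eigenvalues of $-\fL_j(1)$ are those in
\cite[(4.11)]{I}, and by Lemma~\ref{faithful} this is the $j$th operator of
that paper. The normalization used there also takes the value $1$ at
$\zeta(0)$, by \cite[Theorem~5.3]{I}. Thus for $r=1$ equations \eqref{bisp}
are \cite[Theorem~5.5]{I}, up to affine changes of the generators.

Maximality does require some condition on the parameters. For $r=d=1$ and
Askey-Wilson parameters $\pm1,\pm q^{1/2}$, the algebra $\cAz$ is generated
by $E+E^{-1}$, which commutes with $E$. We have not determined the exact set
of exceptional parameters.
\end{Remark}

\section{Orthogonality}\label{se6}

\subsection{The weight}
Let $\omega=\omega_d$, where
\begin{equation}\label{omega}
\omega_j=\frac{1}{\Pi(a,z_1)\prod_i(qa_N/z_{1,i})_\infty}
\prod_{p=1}^j\frac{\prod_{i\ne h}(z_{p,i}/z_{p,h})_\infty}
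{\prod_{i,l}(z_{p+1,l}/z_{p,i})_\infty}.
\end{equation}
For $r=1$ this is the weight of Gasper and Rahman. With $(i,l)=(i_p,i_{p+1})$
and $(z,v)=(z_p,z_{p+1})$, the shift $T_I$ multiplies the $p$th factor of the
product by
\[
\prod_{h\ne i}\frac{1-z_h/(qz_i)}{1-z_i/z_h}\cdot
\frac{\prod_{h\ne i}(1-v_l/z_h)}{\prod_{h\ne l}(1-v_h/(qz_i))}
=\frac{A_{il}(z,v)}{T_I(B_{il}(z,v))}.
\]
It multiplies the prefactor by $f_a(z_{1,i_1})/(1-a_N/z_{1,i_1})$. Hence
$T_I(\omega_jB_I)=a_1\cdots a_r\,\omega_jA_I$, and
\begin{equation}\label{sym}
a_1\cdots a_r\,\omega_jR_{j,l}S_{j,l}
=\sum_{I,H}T_I\circ\omega_jB_IB_H\circ T_H^{-1},
\end{equation}
where $I$ and $H$ both end in $l$. Interchanging $I$ and $H$ shows that the
coefficients of $\fL_j(u)$ satisfy $\omega C_\nu=E^\nu(\omega C_{-\nu})$.

For $m\in\Lambda$ the quotient $E^m(\omega)/\omega$ is a finite product,
read off from \eqref{omega}. Let $\rho(m)$ be its value at $\zeta(0)$. The
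factor $1/(1/t_{j,k})_\infty$ of $\omega$ contributes
$1/(q^{-m_{j,k}})_{m_{j,k}}$. The contributions of the other factors are
finite and nonzero by genericity. So $\rho(m)\ne0$, and
\begin{equation}\label{rho}
\rho(m)C_\nu(\zeta(m))=\rho(m+\nu)C_{-\nu}(\zeta(m+\nu))
\qquad(m,\,m+\nu\in\Lambda).
\end{equation}

\subsection{Orthogonality on a torus}
We use Gustafson's $SU(N)$ integral \cite{Gu2} with one parameter set to
zero. If $x_1,\dots,x_r,\beta_0,\dots,\beta_N$ lie in the punctured open
unit disc and $\beta=\beta_0\cdots\beta_N$, then
\begin{multline}\label{Gus}
\int\frac{\prod_{i\ne h}(z_i/z_h)_\infty}
{\prod_i\bigl(\prod_k(x_kz_i)_\infty\prod_{l=0}^N(\beta_l/z_i)_\infty\bigr)}
\,dz\\
=\frac{N!}{(q)_\infty^r}\,\frac{\prod_k(x_k\beta)_\infty}
{\prod_{l=0}^N\bigl((\beta/\beta_l)_\infty\prod_k(x_k\beta_l)_\infty\bigr)}.
\end{multline}
The integral is over $|z_i|=1$, $[z]=1$. Here and below, $dz$ is the
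invariant probability measure on the torus of integration.

\begin{Theorem}\label{orth}
Put $\tau_j=|s_j|^{1/N}$ and $\T=\{z\in X:|z_{j,i}|=\tau_j\}$. If
\begin{equation}\label{dom}
q|a_N|<\tau_1<\min_k|a_k|,\qquad\tau_1>\dots>\tau_d>\max_l|b_l|,
\end{equation}
then for $n,m\in\Lambda$
\[
\int_\T\Ph_n\Ph_m\,\omega\,dz=\delta_{n,m}\frac{\mathcal N}{\tilde\rho(n^*)},
\]
where, with $\sigma=qa_Ns_{d+1}/s_1$,
\[
\mathcal N=\frac{(N!)^d\,(q)_\infty^{-rd}}
{\Pi(a,b)\prod_i(\sigma/b_i)_\infty\prod_{j=1}^d(s_{j+1}/s_j)_\infty}
\prod_k\frac{(\sigma/a_k)_\infty}{(qa_N/a_k)_\infty}.
\]
\end{Theorem}

\begin{proof}
The domain \eqref{dom} is connected, and $\int_\T P_nP_m\,\omega\,dz$ is
meromorphic on it. To prove that it vanishes for $n\ne m$, we may therefore
assume in addition that $|a_N|<\tau_1$, $\tau_{p+1}<q\tau_p$ and
$|b_l|<q\tau_d$.

Fix $z_{j+1},\dots,z_d$ on their tori, with the components of $z_{j+1}$
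distinct, and integrate over $z_1,\dots,z_j$. For polynomials $F_1,F_2$,
formula \eqref{sym} gives
\[
a_1\cdots a_r\int F_1\,(R_{j,l}S_{j,l}F_2)\,\omega_j\,dz
=\sum_{I,H}\int_{\T_I}(T_I^{-1}F_1)(T_H^{-1}F_2)\,\omega_jB_IB_H\,dz,
\]
where $\T_I$ is the torus of integration shifted by $T_I$. All $\T_I$ have
the same value of $z_{j+1}$, and they lie in the logarithmically convex set
\[
[z_p]=qs_p,\qquad q\tau_p\le|z_{p,i}|\le\tau_p\qquad(p\le j).
\]
The denominator of $\omega_j$ has no zeros there, and its numerator cancels
the denominators of $B_IB_H$. By Cauchy's theorem, all $\T_I$ can be replaced
by a single torus. The sum is then symmetric in $F_1$ and $F_2$.

For $n\ne m$ choose $j$ with $w_j(n)\ne w_j(m)$. By genericity these vectors
are not permutations of each other, so the eigenvalues in \eqref{RS} differ
for at least one $l$. Hence the integral of $P_nP_m\omega_j$ over
$z_1,\dots,z_j$ vanishes, which proves orthogonality.

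Let $\mathcal N_n=\int_\T\Ph_n^2\,\omega\,dz$, and let $C(n,n')$ be the
matrix of $\fL^n_{j,k}$. By \eqref{bisp} and orthogonality,
$C(n,n')\mathcal N_{n'}=C(n',n)\mathcal N_n$. Together with \eqref{rho} for
the dual parameters, this shows that $\mathcal N_n\tilde\rho(n^*)$ has the
same value at $n$ and $n'$ whenever $C(n,n')\ne0$. Every $n$ is reached from
$0$ by such steps, because $\Ph_n$ is a polynomial in the $e_k(z_p^{-1})$.
Thus $\mathcal N_n=\mathcal N_0/\tilde\rho(n^*)$.

Finally, rescale $z_1$ and integrate $\omega$ over it by \eqref{Gus}. The
result is the weight for $z_2,\dots,z_d$ with $a_N$ replaced by
$a_Ns_2/s_1$, multiplied by
\[
\frac{N!}{(q)_\infty^r(s_2/s_1)_\infty}
\prod_k\frac{(qa_Ns_2/(s_1a_k))_\infty}{(qa_N/a_k)_\infty}.
\]
The new parameters satisfy \eqref{dom}, and iteration gives
$\mathcal N_0=\mathcal N$.
\end{proof}

\subsection{Finite systems with positive weights}\label{finite}
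For $r\ge2$ the weight on $\T$ is in general complex. Positive weights exist
in every rank after a truncation of $q$-Racah type, as in \cite{GR2} for
$r=1$. Let $b_k=q^{-\kappa_k}a_k$ with $\kappa\in\N_0^r$, and suppose that
these are the only congruences among the numbers in
Definition~\ref{generic}. Equations \eqref{eig} and \eqref{rho} and
Lemma~\ref{coef}(a),(b) remain valid, since no denominator in them vanishes.
Now $\rho(m)$ contains the factors $(q^{-\kappa_k})_{m_{1,k}+\dots+m_{d,k}}$,
so its support in $\Lambda$ is the product of simplices
\[
\Omega=\{m\in\Lambda:\ m_{1,k}+\dots+m_{d,k}\le\kappa_k\text{ for all }k\}.
\]

\begin{Proposition}
Suppose that $a_N,\zeta_{1,N}(0),\dots,\zeta_{d+1,N}(0),a_1,\dots,a_r$ are
positive, and that the ratio of each to the preceding one is sufficiently
large in terms of $q$ and $\kappa$. Then $\rho>0$ on $\Omega$, and the
functions $m\mapsto P_n(\zeta(m))$, $n\in\Omega$, form an orthogonal basis
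of $\ell^2(\Omega,\rho)$.
\end{Proposition}

\begin{proof}
Any point of $\zeta(\Omega)$ is reached from $\zeta(0)$, within
$\zeta(\Omega)$, by steps $T_{j,k}T_{j,N}^{-1}$. Such a step multiplies
$\rho$ by $W_k/W_N$, where
\[
W_i=\frac{T_{j,i}\,\omega}{\omega}
=\prod_{h\ne i}\frac{1-z_{j,h}/(qz_{j,i})}{1-z_{j,i}/z_{j,h}}
\prod_h\frac{1-z_{j,i}/z_{j-1,h}}{1-z_{j+1,h}/(qz_{j,i})}
\]
is evaluated at the starting point with $z_{j,N}$ divided by $q$. For $j=1$
one puts $z_0=a$ and replaces $1-z_{1,i}/a_N$ by $(1-a_N/z_{1,i})^{-1}$.
This replacement changes the signs of both $W_k$ and $W_N$, so we may ignore
it. By the separation of the parameters, each displayed fraction with
$h\ne i$ is negative. The fraction with $h=i$ has negative numerator and
denominator. For $i=N$ this again follows from the separation, and for $i=k$
from $z_{j-1,k}<z_{j,k}\le z_{j+1,k}$. Hence $W_k/W_N>0$, and $\rho>0$ on
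$\Omega$.

By \eqref{rho} the operators $\fL^z_{j,k}$ are symmetric on
$\ell^2(\Omega,\rho)$. Their joint eigenvalues on the $P_n$ are distinct, so
these real functions are orthogonal. It remains to see that $P_n$ is nonzero
on $\zeta(\Omega)$ when $n\in\Omega$. Take $m_j=n_j$ for $j<d$ and
$m_d=\kappa-n_1-\dots-n_{d-1}$. Then $m\in\Omega$ and
$\zeta_{j,k}(m)=w_{j-1,k}(n)$ for $j\le d$. Only the terms $\mu=0$ survive
in \eqref{Phi}, and
\[
P_n(\zeta(m))=\prod_{j=1}^d\prod_{k,i}
\bigl(\zeta_{j+1,i}(m)/\zeta_{j,k}(m)\bigr)_{n_{j,k}}.
\]
This is nonzero because $m_{j,k}\ge n_{j,k}$ for all $j$ and $k$.
\end{proof}

\end{document}
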